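# Density of saddle points in the Julia sets of mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of the Fatou–Julia theorem on repelling cycles for the mapping class group acting on a relative $\mathrm{SL}_2(\mathbb C)$ character variety. In dimension at least four, saddle fixed points of pseudo-Anosov classes are always dense in the Julia set. In dimension two, which is the case of the sixth Painlevé equation, they are either dense or all real. They are dense for all non-real parameters and on the Markoff surface. This answers a question of Rebelo and Roeder.

## 1. The Julia set of the mapping class group

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $\nu$ boundary components, and suppose $d:=3g-3+\nu\ge1$. We set aside the one-holed torus until Section 4. Fix $\kappa\in\mathbb C^\nu$, and let $X$ be the variety of characters of representations $\pi_1\Sigma\to\mathrm{SL}_2(\mathbb C)$ with boundary traces $\kappa$. The pure mapping class group $\Gamma$ of the interior of $\Sigma$ acts on $X$. Its *Julia set* $J$ consists of the points near which $\Gamma$ is not a normal family, locally uniform divergence to infinity being counted as convergence.

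A *curve* is an isotopy class of essential, non-peripheral simple closed curves. The trace along a curve $\alpha$ is a regular function $f_\alpha$ on $X$. We call $\alpha$ *elliptic at $p$* if $f_\alpha(p)\in(-2,2)$. Elliptic curves detect non-normality:

**Lemma 1.1.** *The set $J$ is the closure of the set of points at which some curve is elliptic.*

The proof, given in Section 2, uses Montel's theorem in the same way as [RR1].

**Saddle points.** A smooth point $p\in X$ is a *saddle point* of $\varphi\in\Gamma$ if $\varphi(p)=p$ and $d\varphi_p$ has $d$ eigenvalues inside the unit circle and $d$ outside. Saddle points lie in $J$. Since the action is symplectic, they take the place of repelling cycles.

For $d=1$, Rebelo and Roeder [RR1] proved that fixed points whose derivative is a shear are dense in $J$. They also showed that saddle points are not dense in $J$ for the Cayley cubic. They asked for which parameters, if any, saddle points are dense. The case of the Markoff surface is Question 4 of [RR2]. Cantat [Ca] studied individual pseudo-Anosov classes for $d=1$ and found real parameters for which all their periodic points are real. For closed surfaces, Souto and Storm [SS] studied the dynamics on the boundary of quasi-Fuchsian space. To our knowledge, density in $J$ was not known for any $\Sigma$ and $\kappa$.

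We prove the following:

1. For $d\ge2$ and every $\kappa$, saddle points of pseudo-Anosov classes are dense in $J$ (Theorem 3.1).
2. For $d=1$, the same holds unless the parameters and all saddle points are real (Theorem 4.1).
3. This exception occurs only if the boundary traces are all purely imaginary, or all real of modulus at least $2$ (Theorem 4.2).

The criterion in Theorem 4.1 applies to all parameters. We make it explicit in terms of $\kappa$, except when the four traces are real, of modulus at least $2$, and have positive product.

**Notation and standard facts.** We write $\iota(\alpha,\beta)$ for the geometric intersection number, and say that $\alpha$ *crosses* $\beta$ if it is positive.

The variety $X$ is affine and irreducible of dimension $2d$ [RBC, Wh]. Finitely many $f_\alpha$ generate its coordinate ring [CM]. The irreducible representations with non-central boundary holonomies form an invariant Zariski open set $X^\circ$. It is smooth and carries a holomorphic symplectic form $\omega$ [Go, GHJW]. We denote by $v_\alpha$ the Hamiltonian vector field of $f_\alpha$.

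## 2. Rescaling of Dehn twists

We first show how high powers of a Dehn twist turn one elliptic curve into two, and identify the obstruction to doing so.

### 2.1 Twist flows

Let $\alpha$ be an oriented curve, and let $p\in X^\circ$ with $f_\alpha(p)\neq\pm2$. Near $p$ write
$$f_\alpha=\lambda+\lambda^{-1},\qquad \lambda=e^{\ell}.$$
Along $\alpha$ the flat bundle splits into two eigenlines. Cut along $\alpha$ and reglue, multiplying the $\lambda$-eigenline by $s\in\mathbb C^*$ and the other by $s^{-1}$. This gives a point $\tau_\alpha(p,s)\in X^\circ$. We use the following properties [Go, GX].

- The twist preserves $f_\delta$ if $\delta$ does not cross $\alpha$. Twists along disjoint curves commute.
- The vector $\partial_s\tau_\alpha(p,1)$ is a nonzero multiple of $v_\alpha(p)$.
- The Dehn twist $T_\alpha$, taken in the appropriate direction, satisfies $T_\alpha^n(p)=\tau_\alpha(p,\lambda^n)$.

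For a curve $\beta$ with $\iota(\alpha,\beta)=k$ we have
$$F_\beta(p,s):=f_\beta(\tau_\alpha(p,s))=\sum_{|j|\le k}c_j(p)s^j,$$
with $c_j$ holomorphic near $p$. Thus
$$f_\beta\circ T_\alpha^n=F_\beta(\,\cdot\,,e^{n\ell}),\tag{2.1}$$
and the left side is again the trace function of a curve. Replacing $\lambda$ by $\lambda^{-1}$ exchanges $c_j$ and $c_{-j}$. Hence
$$I_{\alpha\beta}:=c_kc_{-k}$$
is a well-defined holomorphic function on $X^\circ\cap\{f_\alpha\ne\pm2\}$.

The next lemma is a variant of the computation of extremal coefficients in [CM].

**Lemma 2.1.** *Let $\alpha_1,\dots,\alpha_d$ be a pants decomposition.*

1. *Each $f_{\alpha_j}$ is nonconstant. On a nonempty Zariski open subset of $X^\circ$, all $f_{\alpha_j}\neq\pm2$ and the restriction to each pair of pants is irreducible.*
2. *Let $p$ lie in this subset, and let $\beta$ be a curve for which the numbers $k_j=\iota(\alpha_j,\beta)$ are not all zero. Twist $p$ by $s_j$ along $\alpha_j$. In the resulting Laurent polynomial for $f_\beta$, the monomial $s_1^{\pm k_1}\cdots s_d^{\pm k_d}$ has nonzero coefficient for every choice of signs.*

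*Proof.* (1) A pair of pants has representations with any boundary traces $a,b,c$, and they are reducible exactly when $a^2+b^2+c^2-abc-4=0$. Assign a variable trace $t_j$ to $\alpha_j$. Since $\Sigma$ is not a one-holed torus, each pair of pants has a variable that occurs on exactly one of its boundary circles. Its reducibility condition is therefore a nontrivial equation in $t$. For general $t$, we obtain the required point by gluing irreducible representations of the pants.

(2) Put $\beta$ in minimal position. The pants curves cut it into simple essential arcs. To obtain the given monomial we must select a prescribed eigenline at each crossing. Its coefficient is thus a product of matrix entries, one for each arc. An entry vanishes exactly when transport along the arc carries the selected line at its start to the unselected line at its end.

Suppose this happens. If the arc joins different boundary circles of its pair of pants, the line is invariant under two loops that generate the fundamental group of the pants.

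If the arc returns to the same circle, its two crossings have opposite directions, so the selected lines are complementary. Transport then carries the initial eigenline to itself. The circle and the arc together carry the fundamental group of the pants, so this line is again invariant. Both cases contradict irreducibility. ∎

**Generic points and rank.** Call $p\in X^\circ$ *generic* if:

- (G1) no eigenvalue of a curve is a root of unity, and the restriction to each pair of pants of each pants decomposition is irreducible;
- (G2) $df_\beta(v_\alpha)\ne0$ at $p$ whenever $\beta$ crosses $\alpha$;
- (G3) $dI_{\alpha\beta}(v_\delta)\neq0$ at $p$ whenever $\alpha,\delta$ are distinct disjoint curves and $\beta$ crosses both.

By Lemma 2.1, each of these countably many conditions fails only on a nowhere dense analytic set. For (G3), take $\alpha_1=\alpha$ and $\alpha_2=\delta$. After twisting, $I_{\alpha\beta}$ has degree $2k_2>0$ in $s_2$.

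The *rank* of $p\in X^\circ$ is the dimension of the span of the differentials $df_\alpha(p)$, where $\alpha$ runs over the curves elliptic at $p$.

**Lemma 2.2.**

1. *If $\alpha_1,\dots,\alpha_k$ are elliptic at a smooth point $p$ and their traces have independent differentials there, then $p$ is a limit of generic points with the same property.*
2. *If $\alpha$ is elliptic at $p\in X$, then $p$ is a limit of generic points at which $\alpha$ is elliptic.*

*Proof.* (1) In suitable holomorphic coordinates, the set where the $f_{\alpha_j}$ are real is $\mathbb R^k\times\mathbb C^{2d-k}$. A nonzero holomorphic function cannot vanish on an open piece of it. Apply Baire's theorem.

(2) Let $Z$ be the union of $X\setminus X^\circ$ and the critical set of $f_\alpha$. It is a proper algebraic subset, so it contains a component of the hypersurface $\{f_\alpha=t\}$ for only finitely many $t$. Since $f_\alpha$ is an open map, $\alpha$ is elliptic at points of $X\setminus Z$ arbitrarily close to $p$. Now use (1). ∎

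**Proof of Lemma 1.1.** Suppose no curve is elliptic anywhere on a connected open set $U$. By openness, every $f_\alpha$ omits $[-2,2]$ on $U$. So $f_\alpha=\lambda_\alpha+\lambda_\alpha^{-1}$ there, with $\lambda_\alpha$ holomorphic and $0<|\lambda_\alpha|<1$. These functions form a normal family, and by Hurwitz's theorem each limit is zero-free or identically zero. Apply this to the images, under a sequence in $\Gamma$, of finitely many curves whose traces generate the coordinate ring. A subsequence converges on $U$, either to a holomorphic map or to infinity. Hence $U\cap J=\emptyset$.

Conversely, let $\alpha$ be elliptic at a generic point $p$, and let $\beta$ cross $\alpha$. The orbit $T_\alpha^n(p)$ is bounded. By (2.1),
$$d(f_\beta\circ T_\alpha^n)(p)=n\,(s\partial_sF_\beta)(p,\lambda^n)\,d\ell(p)+O(1),$$
which is unbounded by (G1) and (G2). Thus $p\in J$, and Lemma 2.2(2) finishes the proof. ∎

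### 2.2 From one elliptic curve to two

Let $\alpha$ be elliptic at a generic point $p$, and take a disc through $p$ with coordinate $\ell$. After the substitution $\ell=\ell(p)+\zeta/n$, a subsequence of the functions (2.1) converges to the entire function $F_\beta(p,e^\zeta)$. This is a rescaling limit in the sense of Zalcman [Za]. Solving an equation for such a limit and carrying the solution back is the method of Schwick [Sch], and of Kawahira [Kw] in parameter spaces. We need to solve two equations at once, with two different exponents.

**Lemma 2.3.** *Let $\ell,\sigma_1,\sigma_2$ be holomorphic near a point $p$ of a complex manifold. Let $r\in\mathbb R$ and $w=\sigma_2-r\sigma_1$. Suppose that $\ell(p),w(p)\in i\mathbb R$ and that $d\ell,dw$ are independent at $p$. Then there are points $p'$ arbitrarily close to $p$, and integers $n,m$, such that at $p'$ the functions*
$$n\ell-\sigma_1,\qquad m\ell-\sigma_2$$
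*take values in $2\pi i\mathbb Z$ and have independent differentials.*

*Proof.* For a large prime $q$, choose an integer $a$ not divisible by $q$ with $|a-rq|\le2$. Put $n=q^2$ and $m=aq$. As $j$ runs through $q$ consecutive integers, $mj/n=aj/q$ runs through all multiples of $1/q$ modulo $1$. So there are integers $j,k$ with
$$\ell_q:=2\pi i\,\frac jn=\ell(p)+O(1/q),\qquad w_q:=2\pi i\Big(\frac{mj}{n}-k\Big)=w(p)+O(1/q).$$

The maps
$$\Psi_q=\Big(\ell-\frac{\sigma_1}{n},\ \sigma_2-\frac mn\sigma_1\Big)$$
converge near $p$ to the submersion $(\ell,w)$. Hence there are points $p_q\to p$ at which $\Psi_q$ is a submersion and equals $(\ell_q,w_q)$. The two functions in the statement are $n\Psi_q^1$ and $m\Psi_q^1-\Psi_q^2$. Their values at $p_q$ are $2\pi ij$ and $2\pi ik$. ∎

**Proposition 2.4 (The obstruction).** *Let $\alpha_1,\dots,\alpha_k$ be elliptic at $p\in X^\circ$, with $df_{\alpha_1},\dots,df_{\alpha_k}$ independent at $p$. Suppose that $p$ has a neighborhood containing no point of rank greater than $k$. Let $\xi\in T_pX$ be annihilated by all $df_{\alpha_j}$, and twist along one of these curves, say $\alpha=\alpha_k$. For each $\beta$ with $F_\beta(p,\cdot)$ nonconstant, define the rational function*
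$$R_\beta(s)=-\frac{\sum_j dc_j(\xi)s^j}{\sum_j jc_j(p)s^j}.$$
*Then:*

1. *there is $\theta\in\mathbb C$, independent of $\beta$, such that $R_\beta(s)=\theta\log|s|$ whenever $F_\beta(p,s)\in(-2,2)$ and $\partial_sF_\beta(p,s)\ne0$;*
2. *each $R_\beta$ is constant, and $dI_{\alpha\beta}(\xi)=0$.*

*Proof.* (1) Call the pairs $(\beta,s)$ in the statement *admissible*. For such a pair, the implicit function theorem gives a holomorphic function $\sigma$ near $p$ with
$$e^{\sigma(p)}=s,\qquad F_\beta(p',e^{\sigma(p')})=F_\beta(p,s).$$
It satisfies $d\sigma(\xi)=R_\beta(s)$. At a nearby point where $n\ell-\sigma\in2\pi i\mathbb Z$, the trace function $f_\beta\circ T_\alpha^n$ lies in $(-2,2)$. Its differential there is a nonzero multiple of $n\,d\ell-d\sigma$.

Take two admissible pairs, possibly equal, and a real number $r$ with $\log|s_2|=r\log|s_1|$. We claim that
$$R_{\beta_2}(s_2)=rR_{\beta_1}(s_1).\tag{2.2}$$
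Let $V$ be the common level set of $f_{\alpha_1},\dots,f_{\alpha_{k-1}}$ through $p$, and put $w=\sigma_2-r\sigma_1$. Both $\ell(p)$ and $w(p)$ are purely imaginary. If (2.2) fails, then $dw(\xi)\neq0$. Since $d\ell(\xi)=0$ and $d\ell\ne0$ on $T_pV$, Lemma 2.3 applies on $V$. It gives points of $V$ near $p$ with two elliptic curves whose trace differentials are independent on $V$. These points have rank at least $k+1$, a contradiction.

If some admissible pair has $|s_1|\ne1$, take $\theta=R_{\beta_1}(s_1)/\log|s_1|$. Otherwise (2.2) with $r=0$ shows that $\theta=0$ works.

(2) A nonconstant Laurent polynomial omits at most one complex value. So on some interval in $(-2,2)$ there is an algebraic function $s(t)$ with $F_\beta(p,s(t))=t$ and $(\beta,s(t))$ admissible.

If $\theta\ne0$, then (1) shows that both $|s(t)|^2$ and its logarithm are algebraic functions of the real variable $t$. The logarithm is transcendental, so $|s(t)|$ is constant. Whether or not $\theta=0$, the function $R_\beta$ is therefore constant on an arc, and hence everywhere. This gives $dc_j(\xi)=-R_\beta\,jc_j(p)$ for all $j$. In particular $d(c_jc_{-j})(\xi)=0$. ∎

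## 3. Character varieties of dimension at least four

In this section $d\ge2$.

### 3.1 Density of saddle points

**Theorem 3.1.** *For every $\kappa$, the Julia set is the closure of the set of saddle points of pseudo-Anosov mapping classes. These points may be taken in $X^\circ$.*

An irreducible representation whose character is fixed by $\varphi$ extends to the fundamental group of the mapping torus of $\varphi$. With Thurston's hyperbolization theorem we obtain:

**Corollary 3.2.** *Suppose that some curve has trace in $[-2,2]$ at $p\in X$. Then $p$ is a limit in $X$ of characters of irreducible representations that extend to fundamental groups of hyperbolic 3-manifolds fibering over the circle with fiber $\Sigma$.*

This applies to all unitary characters and to all Kleinian surface groups with an accidental parabolic.

The main step is the following lemma. It resembles the passage from one bifurcation to several independent ones in [Du].

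**Lemma 3.3.** *Points of rank $2d$ are dense in $J$.*

We also need a fact from linear algebra. For a vector $e$ in a complex symplectic space $(W,\omega)$, put $E(e)=\omega(e,\cdot)\,e\in\mathfrak{sp}(W)$. An element of a semisimple real algebraic group is *loxodromic* if its Jordan projection lies in the open Weyl chamber.

**Lemma 3.4.** *Let $e_1,\dots,e_{2d}$ be a basis of $W$, and let $H$ be the real Zariski closure of the group generated by the maps $\mathrm{id}+E(e_j)$. Then $H$ is Zariski connected and semisimple. Its loxodromic elements have no eigenvalue of modulus $1$ on $W$.*

Both lemmas are proved below. We quote three further results. A subgroup of $\Gamma$ is *non-elementary* if it contains two pseudo-Anosov classes with no common invariant foliation.

- (Ivanov [Iv]) An infinite subgroup of $\Gamma$ that preserves no finite nonempty set of curves contains a pseudo-Anosov class. It is virtually cyclic or non-elementary.
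- (Maher [Ma]) At time $n$, the simple random walk on a finitely generated non-elementary subgroup is pseudo-Anosov with probability tending to $1$.
- ([BQ, Theorem 10.9], with [AS] for the passage from singular values to eigenvalues) Suppose a finitely supported probability measure generates a Zariski dense subsemigroup of a Zariski connected semisimple real algebraic group. Then at time $n$ its random walk is loxodromic with probability tending to $1$.

**Proof of Theorem 3.1.** Let $U$ be an open set meeting $J$. By Lemma 3.3, there is $p\in U\cap X^\circ$ with elliptic curves $\alpha_1,\dots,\alpha_{2d}$ whose traces are local coordinates. After moving $p$ slightly, their eigenvalues are roots of unity, say of order dividing $N$.

Near $p$ we have $T_{\alpha_j}^N=\tau_{\alpha_j}(\cdot,e^{N\ell_j})$. This map fixes $p$, with derivative
$$\xi\longmapsto\xi+N\,d\ell_j(\xi)\,\partial_s\tau_{\alpha_j}(p,1)=\xi+E(e_j)\xi,\tag{3.1}$$
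where $e_j$ is a nonzero multiple of $v_{\alpha_j}(p)$. The $e_j$ form a basis of $T_pX$.

Let $G$ be the group generated by the $T_{\alpha_j}^N$. A curve $\gamma$ with finite $G$-orbit would cross none of the $\alpha_j$. Then $v_\gamma$ would annihilate the local coordinates $f_{\alpha_j}$, so $f_\gamma$ would be constant, contrary to Lemma 2.1. Hence $G$ contains a pseudo-Anosov class. It also contains a power of a Dehn twist, so it is non-elementary.

Consider the simple random walk on $G$ and its image under $\varphi\mapsto d\varphi_p$. By Lemma 3.4 and the quoted results, with probability tending to $1$ the walk is at a pseudo-Anosov class whose derivative has no eigenvalue of modulus $1$. The derivative is symplectic, so $p$ is a saddle point of that class. ∎

### 3.2 Proof of Lemma 3.3

We first show that the functions $I_{\alpha\beta}$ single out the twist direction.

**Lemma 3.5.** *Let $p$ be generic and $\xi\in T_pX$. If $df_\alpha(\xi)=0$, and $dI_{\alpha\beta}(\xi)=0$ for every $\beta$ crossing $\alpha$, then $\xi\in\mathbb C\,v_\alpha(p)$.*

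*Proof.* Let $\delta\ne\alpha$ be disjoint from $\alpha$, and write $f_\delta=\mu+\mu^{-1}$ near $p$. Choose $\beta$ crossing both $\alpha$ and $\delta$, and expand
$$I_{\alpha\beta}(\tau_\delta(\cdot,u))=\sum_jb_ju^j.$$
By (G3), $b_j(p)\ne0$ for some $j\ne0$.

Since $T_\delta$ commutes with twisting along $\alpha$, the function $I_{\alpha\beta}\circ T_\delta^n=\sum_j b_j\mu^{jn}$ equals $I_{\alpha\beta_n}$ for a curve $\beta_n$ crossing $\alpha$. Differentiating along $\xi$ gives
$$\sum_j\Big(db_j(\xi)+nj\,b_j(p)\frac{d\mu(\xi)}{\mu(p)}\Big)\mu(p)^{jn}=0\qquad(n\in\mathbb Z).$$
By (G1), the sequences $\mu(p)^{jn}$ and $n\mu(p)^{jn}$ are linearly independent. Thus $d\mu(\xi)=0$. We have shown that $df_\delta(\xi)=0$ for every $\delta$ not crossing $\alpha$.

Complete $\alpha=\delta_1$ to a pants decomposition $\delta_1,\dots,\delta_d$. Choose curves $\gamma_j$ crossing $\delta_j$ and no other $\delta_l$. By (G2), the matrix $\big(df_{\gamma_j}(v_{\delta_l})\big)$ is diagonal and invertible. So the $v_{\delta_l}$ are independent, and hence so are the $df_{\delta_l}$. The common kernel of the $df_{\delta_l}$ has dimension $d$ and contains the $v_{\delta_l}$. Therefore $\xi=\sum_l a_lv_{\delta_l}$. For $j\ge2$, the curve $\gamma_j$ does not cross $\alpha$, so $df_{\gamma_j}(\xi)=0$ and $a_j=0$. ∎

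**Proof of Lemma 3.3.** Let $U$ be an open set meeting $J$, and let $k$ be the largest rank of a point of $U\cap X^\circ$. By Lemmas 1.1 and 2.2, we have $k\ge1$, and this rank is attained at a generic point $p$. Choose elliptic curves $\alpha_1,\dots,\alpha_k$ that realize it.

Suppose $k<2d$, and let $K\ne0$ be the common kernel of the $df_{\alpha_j}(p)$. Proposition 2.4(2) and Lemma 3.5 apply to each $\alpha_j$ in turn. They give
$$K=\mathbb C\,v_{\alpha_j}(p)\qquad(1\le j\le k).$$
So $\dim K=1$ and $k=2d-1\ge3$. But $v_{\alpha_1}(p)$ and $v_{\alpha_2}(p)$ are independent, a contradiction. ∎

### 3.3 Proof of Lemma 3.4

**Semisimplicity.** The group $H$ is the Zariski closure of the group generated by the unipotent subgroups $\{\mathrm{id}+tE(e_j):t\in\mathbb R\}$. So it is Zariski connected.

Join $j$ to $l$ when $\omega(e_j,e_l)\ne0$. The components of this graph split $W$ into mutually orthogonal invariant symplectic subspaces. A nonzero invariant complex subspace of one summand contains a vector pairing nontrivially with some $e_j$. It then contains $e_j$, and hence all basis vectors in that component. Thus $H$ acts completely reducibly, so it is reductive. Being generated by unipotent subgroups, it is semisimple.

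**A splitting into planes.** Let $\mathfrak h$ be the Lie algebra of $H$, and call $e\in W$ *good* if $E(e)\in\mathfrak h$. We claim that every symplectic subspace $W'$ spanned by good vectors is an orthogonal sum of planes, each spanned by two good vectors.

Choose good vectors $e,e'\in W'$ with $\omega(e,e')\ne0$, and let $\Pi$ be their span. The real Lie algebra $\mathfrak s\subset\mathfrak{sl}(\Pi)$ generated by $E(e)$ and $E(e')$ has no common eigenvector, so it is not solvable. It is therefore $\mathfrak{sl}(\Pi)$ or a real form of it, and in either case it is semisimple.

In the decomposition
$$\mathfrak{sp}(W)=\operatorname{Sym}^2\Pi\ \oplus\ (\Pi\otimes\Pi^\perp)\ \oplus\ \operatorname{Sym}^2\Pi^\perp,$$
the last summand is the space of $\mathfrak s$-invariants. By complete reducibility, projection onto it preserves the $\mathfrak s$-submodule $\mathfrak h$. Hence the projection of a good vector to $\Pi^\perp$ is good. The claim follows by induction, applied to $W'\cap\Pi^\perp$.

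**Eigenvalues.** Write $W=\Pi_1\oplus\dots\oplus\Pi_d$ accordingly, with subalgebras $\mathfrak s_j$ and nonzero good vectors $u_j\in\Pi_j$ such that $E(u_j)\in\mathfrak s_j$. The Jacobson–Morozov theorem gives $h_j\in\mathfrak s_j$ with $[h_j,E(u_j)]=2E(u_j)$. It has eigenvalues $\pm1$ on $\Pi_j$ and vanishes on the other planes.

The real span $\mathfrak a$ of the $h_j$ has dimension $d$, the real rank of $\mathrm{Sp}(W)$. So it is a maximal split abelian subalgebra of $\mathfrak h$. The functional $\sum_l t_lh_l\mapsto2t_j$ is a restricted root, with root vector $E(u_j)$. The Jordan projection $\sum_j t_jh_j$ of a loxodromic element therefore has all $t_j\neq0$. The moduli of its eigenvalues on $W$ are $e^{\pm t_j}$. ∎

## 4. Cubic surfaces

For $d=1$, the obstruction of Proposition 2.4 can occur. We show that it occurs either everywhere or nowhere, and that it forces all saddle points to be real.

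### 4.1 The dichotomy

Let $\Sigma$ be the four-holed sphere. We recall the following description from [Ca, CL]. The variety $X$ is the surface
$$S_{A,B,C,D}:\quad x^2+y^2+z^2+xyz=Ax+By+Cz+D,$$
where $x,y,z$ are the traces of three curves and
$$A=\kappa_1\kappa_2+\kappa_3\kappa_4,\quad B=\kappa_1\kappa_4+\kappa_2\kappa_3,\quad C=\kappa_1\kappa_3+\kappa_2\kappa_4,$$
$$D=4-\sum_j\kappa_j^2-\prod_j\kappa_j.$$
Every $(A,B,C,D)\in\mathbb C^4$ occurs. The group $\Gamma$ acts by the words of even length in the involution $(x,y,z)\mapsto(A-yz-x,y,z)$ and its two analogues.

Any two distinct curves cross, and every curve is $\Gamma$-equivalent to one of the three coordinate curves. The one-holed torus gives the surfaces $S_{0,0,0,D}$, with a group containing $\Gamma$ as a subgroup of finite index. This changes neither $J$ nor the set of saddle points.

**Theorem 4.1 (Dense or real).** *The following are equivalent:*

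- (a) *saddle points are not dense in $J$;*
- (b) *$A,B,C,D$ are real, and every saddle point is real;*
- (c) *$A,B,C,D$ are real, and every point at which two distinct curves are elliptic is real.*

*If these conditions fail, saddle points of pseudo-Anosov classes are dense in $J$.*

Call the parameters *exceptional* if these conditions hold.

**Theorem 4.2 (Exceptional parameters).**

1. *If the parameters are exceptional, then either all $\kappa_j\in i\mathbb R$, or all $\kappa_j\in\mathbb R\setminus(-2,2)$.*
2. *They are exceptional if all $\kappa_j\in i\mathbb R$, or if all $\kappa_j\in\mathbb R\setminus(-2,2)$ and $\prod_j\kappa_j<0$.*

Taking $\kappa=(0,0,0,\sqrt{4-D})$ gives a complete answer for the torus.

**Corollary 4.3.** *Saddle points are dense in the Julia set of $S_{0,0,0,D}$ if and only if $D\notin[4,\infty)$. In particular they are dense for the Markoff surface $D=0$.*

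Density also holds for the Dubrovin–Mazzocco parameters $\kappa=(2,2,2,a)$, $-2<a<2$, considered in [RR1]. For $D\ge4$, the reality of the periodic points of pseudo-Anosov classes is due to Cantat [Ca]. We include a direct proof of Theorem 4.2(2), but it is the density statements that are new.

### 4.2 Proof of Theorem 4.1

**Conics.** For $x=\lambda+\lambda^{-1}\ne\pm2$, define $u,w$ by
$$y=y_0+u+w,\qquad z=z_0-\lambda u-\lambda^{-1}w,$$
where $y_0=(2B-Cx)/(4-x^2)$ and $z_0=(2C-Bx)/(4-x^2)$. The equation of $X$ becomes
$$uw=\frac{P(x)}{(4-x^2)^2},\tag{4.1}$$
where
$$\begin{aligned}
P(x)&=x^4-Ax^3-(D+4)x^2+(4A-BC)x+4D+B^2+C^2\\
&=(x^2-\kappa_1\kappa_2x+\kappa_1^2+\kappa_2^2-4)(x^2-\kappa_3\kappa_4x+\kappa_3^2+\kappa_4^2-4).
\end{aligned}\tag{4.2}$$
Up to inverting $s$, the twist is $(u,w)\mapsto(s^2u,s^{-2}w)$.

If $P(x)\ne0$, both pants are irreducible and the level set of $x$ is a single twist orbit in $X^\circ$, on which $dx\neq0$. We call it an *elliptic conic* if moreover $x\in(-2,2)$. We use the same term for the corresponding level sets of any curve. By Lemma 2.1, the trace of any other curve restricts to an elliptic conic as a Laurent polynomial with poles at both $0$ and $\infty$. It therefore takes every complex value.

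Let $\mathcal S\subset J$ be the closure of the set of points of rank $2$.

**Lemma 4.4.** *Every saddle point lies in $\mathcal S$, and saddle points of pseudo-Anosov classes are dense in $\mathcal S$.*

*Proof.* Let $p$ be a saddle point of $\varphi$. Its unstable manifold is parametrized by $\mathbb C$, and one of $x,y,z$ restricts to a nonconstant entire function on it. By Picard's theorem, this function takes a value in $(-2,2)$ at a noncritical point. We obtain a disc $\Delta$, transverse to the unstable manifold, in a regular level set of the trace of an elliptic curve. There is a similar disc $\Delta'$ transverse to the stable manifold. By the inclination lemma, $\varphi^{-n}(\Delta)$ and $\varphi^n(\Delta')$ cross transversally at points tending to $p$. Lemma 2.2(1) gives $p\in\mathcal S$.

For the second assertion we compose two twists, as in [CD]. Perturb a point of rank $2$ so that the eigenvalues of its two elliptic curves $\alpha,\beta$ are roots of unity of order dividing $N$. By (3.1), the class $T_\alpha^{Nm}T_\beta^{-Nm}$ fixes this point. Its derivative has determinant $1$ and trace $2+m^2\omega(e_1,e_2)^2$, which lies outside $[-2,2]$ for large $m$. The class is pseudo-Anosov because $\alpha$ and $\beta$ fill $\Sigma$ [Th]. ∎

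**Lemma 4.5.** *If $\mathcal S$ contains an elliptic conic, then $\mathcal S=J$.*

*Proof.* Suppose that $\mathcal S$ contains an elliptic conic $Q$ of a curve $\beta$, and that the invariant open set $\Omega=X\setminus\mathcal S$ meets $J$. Then $\Omega$ contains a generic point $p$ with an elliptic curve $\alpha$. Moving $Q$ by $\Gamma$, we may assume $\beta\ne\alpha$.

There is $q\in Q$ with $f_\alpha(q)=f_\alpha(p)$, and so $p=\tau_\alpha(q,s_0)$ for some $s_0$. By continuity, $\tau_\alpha(q',s)\in\Omega$ for all $q'$ near $q$ and all $s$ in a fixed neighborhood $N$ of $s_0$.

By (G1), the powers of $\lambda(q)$ are dense in the unit circle. Consequently every $\lambda'$ close enough to $\lambda(q)$ with $|\lambda'|\ne1$ has a power in $N$. Indeed, first choose an exponent giving approximately the modulus of $s_0$, and then correct the argument by a bounded number of further steps.

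Since $f_\alpha$ is nonconstant on $Q$, there are points $q'\in Q$ arbitrarily close to $q$ with $|\lambda(q')|\neq1$. For such a point, some $T_\alpha^n(q')$ lies in $\Omega$. This contradicts $Q\subset\mathcal S$. ∎

**Proof of Theorem 4.1.** We pass through the following condition.

> $(*)$ On each elliptic conic, the points at which a second curve is elliptic lie on a single circle $|s|=\mathrm{const}$.

Assume (a). Then $\mathcal S\ne J$ by Lemma 4.4. By Lemma 4.5, each elliptic conic contains a point $p\notin\mathcal S$. Apply Proposition 2.4(1) at $p$, with $k=1$ and $\xi=\partial_s\tau_\alpha(p,1)$. For this vector $R_\beta\equiv-1$. Hence $\theta\log|s|=-1$ for every admissible pair $(\beta,s)$. Critical points of $F_\beta(p,\cdot)$ with value in $(-2,2)$ are limits of admissible points, so $(*)$ holds.

Assume $(*)$, and consider an elliptic conic of $x$, with its circle $|u|=r$. Each of $y,z$ is real at infinitely many points of this circle, and hence on all of it. Letting $x$ vary, we find real points of $X$ that do not lie in a common plane. Taking the imaginary part of the equation of $X$ shows that $A,B,C,D$ are real.

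Since $u+w$ is real on the circle and $uw$ is constant, we have $uw=r^2$. The values of $y$ on the circle then form an interval of length $4r$. This interval contains $(-2,2)$, so $r\ge1$. By (4.1) and continuity,
$$P(x)\ge(4-x^2)^2>0\qquad(-2<x<2).\tag{4.3}$$
Thus every level set of $x$ over $(-2,2)$ is an elliptic conic, and a second curve can be elliptic only at its real points. The same holds for $y$ and $z$. Since $\Gamma$ now preserves real points, (c) follows.

Lemma 4.4 gives (c) $\Rightarrow$ (b). Elliptic conics lie in $J$ and contain non-real points, so (b) $\Rightarrow$ (a). The last assertion also follows from Lemma 4.4. ∎

### 4.3 Proof of Theorem 4.2

Write $\kappa_j=\mu_j+\mu_j^{-1}$. By (4.2), the roots of $P$ are the numbers $\eta+\eta^{-1}$ with
$$\eta\in\{\mu_1\mu_2,\ \mu_1/\mu_2,\ \mu_3\mu_4,\ \mu_3/\mu_4\}.\tag{4.4}$$
The quartics attached to $y$ and $z$ correspond to the other two pairings of the indices.

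**Proof of (1).** Suppose that the parameters are exceptional and that $P$ has a non-real root $x_*$. Choose $|\lambda|>1$ near $x_*$, and let $T$ be the Dehn twist preserving $x$. The equations $y\circ T^n=y\circ T^{-n}=0$ hold when
$$u=w=-\frac{y_0}{\lambda^{2n}+\lambda^{-2n}}.$$
This function of $x$ tends to zero uniformly near $x_*$. By Hurwitz's theorem, it satisfies (4.1) at some $x_n\to x_*$. We obtain non-real points with two distinct elliptic curves, contrary to (c).

Together with (4.3), this shows that all roots of $P$ lie in $\mathbb R\setminus(-2,2)$. The same holds for the other two quartics. By (4.4), the numbers $\mu_j\mu_l$ and $\mu_j/\mu_l$ are real for all $j\ne l$. So the $\mu_j$ are all real or all purely imaginary. ∎

**Proof of (2).** Suppose first that all $\kappa_j\in i\mathbb R$. It suffices to verify $(*)$, and by symmetry we need only treat an elliptic conic of $x$. Put $L_s=\operatorname{diag}(s,s^{-1})$. Choose boundary holonomies with $M_1M_2M_3M_4=\mathrm{id}$ and $M_1M_2=L_\lambda$, where $|\lambda|=1$.

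The entries of $M_2$ satisfy
$$m_{11}+m_{22}=\kappa_2,\qquad \lambda^{-1}m_{11}+\lambda m_{22}=\kappa_1.$$
These equations force $m_{22}=-\overline{m_{11}}$, and so $m_{12}m_{21}=-1-|m_{11}|^2$. After a diagonal conjugation, $m_{21}=-\overline{m_{12}}$. As a Möbius map, $M_2$ then exchanges the unit disc with its exterior, and so does $M_1=L_\lambda M_2^{-1}$. A separate diagonal conjugation arranges the same for $M_3$ and $M_4$. This amounts to choosing a base point on the conic.

Let $\beta$ be any other curve. It is cut into simple essential arcs lying alternately in the two pants. Up to multiplication on both sides by powers of $L_\lambda$, the holonomy of each arc is some $M_j^{\pm1}$. After twisting by $s$, the holonomy of $\beta$ is therefore a nonempty product of blocks
$$N\,L_s\,N'\,L_s^{-1},$$
where $N$ and $N'$ exchange the disc and its exterior.

If $|s|>1$, every block maps the closed disc into its interior. If $|s|<1$, every block maps the closed exterior into its interior. In either case the product has an attracting fixed point, so $\beta$ is not elliptic. This proves $(*)$.

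Finally, suppose that the $\mu_j$ are real with negative product. The numbers
$$\mu_j'=\frac{\mu_j}{\sqrt{\mu_1\mu_2\mu_3\mu_4}}$$
are purely imaginary. (This substitution is an Okamoto symmetry; see [CL].) By (4.4) they give the same three quartics, and hence by (4.2) the same $A,B,C,D$. The first case applies. ∎

**Remark.** Theorem 4.2 does not decide the case where all $\kappa_j\in\mathbb R\setminus(-2,2)$ and $\prod_j\kappa_j>0$, though Theorem 4.1 still applies. Condition (c) requires the equation of $X$ to have real roots $z$ for all $(x,y)\in[-2,2]^2$. At $x=y=-2$ this says
$$|\kappa_1\kappa_3-\kappa_2\kappa_4|\ge2\,|\kappa_1+\kappa_2+\kappa_3+\kappa_4|.$$
Saddle points are dense whenever this inequality fails, for example when $\kappa_1=\dots=\kappa_4\ge2$.

**Question.** In this remaining range, is condition (c) equivalent to finitely many polynomial inequalities in $\kappa$?
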